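\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A.\arabic{lemma}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\Ex}{\mathcal{E}}

\title{Computational thresholds for quantile regression with censored data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study linear quantile regression at a single level $\tau$ when follow-up ends before the conditional quantile is reached for part of the population. The estimating equation is then not monotone. We show that its computational difficulty is decided by the event rate, the probability of failure within follow-up. If the event rate is at least $\tau$, a simple iteration converges from any starting value in nearly linear time. With known censoring weights it attains the minimax rate, and under fixed censoring it has the limit distribution of Powell's estimator. At every event rate below $\tau$, estimation is as hard as learning sparse parities with noise, even with independent uniform covariates. For $p$ normal covariates we give a polynomial-time estimator that uses about $p$, $p^{3/2}$, $p^{5/2},\ldots$ observations, where the exponent jumps at the largest zeros of the Hermite polynomials. A lower bound for low-degree polynomial statistics matches every exponent above one.
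\end{abstract}

\noindent\textit{Keywords:} censored quantile regression; computational complexity; Hermite polynomials; identifiability; Powell's estimator.

\section{Introduction}

Survival studies usually end before every subject has failed. A conditional quantile of the survival time may then fall inside the follow-up period for some subjects and beyond it for others, and the analyst does not know in advance which are which. This paper determines when that ignorance makes quantile regression computationally hard.

Let $T$ be the survival time, on a scale such as the logarithmic one, and let $C$ be the censoring time. We observe $n$ independent copies of $(Y,\delta,W)$, where $Y=\min(T,C)$, $\delta=I(T\le C)$ and $W=(X,L)$. Here $X\in\mathbb R^p$, $p\ge2$, is the covariate vector, and $L$ is a horizon up to which the subject has a positive chance of being followed. It may be a constant, a known function of $X$, or the censoring time itself when that is always recorded. Put $Z=(1,X')'$ and $F(t|W)=P(T\le t|W)$. The quantile regression model of Koenker and Bassett \cite{KB} is
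\begin{equation}\label{model}
F(\beta_0'Z\,|\,W)=\tau
\end{equation}
for one fixed $\tau\in(0,1)$. Nothing is assumed about the form of the other quantiles. We call $\rho=P(T\le L)$ the \emph{event rate} and $P(\beta_0'Z<L)$ the \emph{identified fraction}. When censoring occurs only at the horizon, $1-\rho$ is the censoring rate.

Powell \cite{P84,P86} showed that $\beta_0$ is root-$n$ estimable when the censoring times are recorded and the identified subjects span the covariate space. His criterion is not convex, and minimizing it is a long-standing difficulty \cite{Fitz,K08}. Local search can stop at a spurious solution, and mixed integer programming \cite{Zhu} has no polynomial time bound. Two-stage methods first select the identified subjects, either nonparametrically \cite{BH,KP} or by a parametric classifier that is assumed to be adequate \cite{CH}. Belloni and Chernozhukov \cite{BC} obtained polynomial-time sampling within a shrinking neighborhood of $\beta_0$. M\"uller and van de Geer \cite{MG} analyzed a global minimizer in high dimension.

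For random censoring, Ying, Jung and Wei \cite{YJW} introduced a weighted estimating equation. Wang and Wang \cite{WW} and Leng and Tong \cite{LT} allowed the censoring to depend on the covariates, and the latter gave a fast iteration for the equation of \cite{YJW}. The theory in \cite{LT} assumes that every candidate quantile lies within follow-up for all subjects, which makes the limiting equation monotone. Identifiability is listed there as a remaining problem. The methods of Portnoy \cite{Por}, Peng and Huang \cite{PH}, Chen \cite{Chen} and He et al.\ \cite{HPTZ} reach level $\tau$ through a sequence of convex problems, but they need a linear model at the lower levels too. For \eqref{model} alone, with only part of the population identified, we know of no earlier global polynomial-time guarantee and no hardness result.

We prove both, and they meet at $\rho=\tau$. If $\rho\ge\tau$, then $O(np\log n)$ operations give an estimator with error $O(\sqrt{p/n})$, plus the error in the censoring weights. For each $\rho<\tau$, no algorithm runs in polynomial time with a fixed exponent, unless sparse parities with noise can be learned in such time. Yet $O(p)$ observations always suffice if computation is free. For normal covariates we also find how many observations a polynomial-time method needs, in the low-degree sense, as a function of the identified fraction. The answer does not depend on $\tau$, and it exceeds $p$ as soon as fewer than half of the subjects are identified.

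The closest earlier work concerns the learning of halfspaces with Massart noise, and we borrow several ideas from it. Reweighted sign inequalities are used by Chen et al.\ \cite{CKMY}, and inverse margin weights by Chandrasekaran et al.\ \cite{CKST}. For normal covariates and a halfspace of probability $\pi$, Diakonikolas et al.\ \cite{DKKTZ} showed that the complexity of classification is $p^{\Theta(\log(1/\pi))}$, with unspecified constants in the exponent. They introduced sign-matching polynomials and flattened moment tensors for this purpose. Damian et al.\ \cite{DPLB,DLB} determined the sample exponent of a given single-index or multi-index model, and our spectral step and low-degree calculation follow their approach. Our model has no index structure, and the task here is to find the worst exponent that a quantile restriction permits. Hardness for other noisy halfspace and rectified regression problems is proved in \cite{KK,DKMR,DKRS}. Those results do not cover \eqref{model} with a regular error density.

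Section~\ref{s2} describes the algorithm, and Section~\ref{s3} gives its theory. Section~\ref{s4} treats event rates below $\tau$, and Section~\ref{s5} concludes. The proofs are in the Appendix.

\section{Censored quantile regression}\label{s2}

Let $G(t|W)=P(C\ge t|W)$ and $\omega=\delta I(Y\le L)/G(Y|W)$, the weight of Bang and Tsiatis \cite{BT}. If $T$ and $C$ are independent given $W$ and $G(L|W)>0$, then
\begin{equation}\label{ipw}
E\{\omega I(Y\le t)\,|\,W\}=F(t|W),\qquad t\le L.
\end{equation}
Let $\hat\omega$ be the weight computed from any estimate of $G$, possibly fitted to the same data. Write $\Pn$ for the sample average and
\[
\Delta_n=\{\Pn(\hat\omega-\omega)^2\}^{1/2}.
\]
In Powell's setting, $L=C$ and $\hat\omega=\omega=\delta$, so $\Delta_n=0$. Under the independent censoring of \cite{YJW}, the Kaplan--Meier estimator gives $\Delta_n=O_p(n^{-1/2})$ when $L$ is constant and $P(Y\ge L)$ is bounded away from zero. In the setting of \cite{LT}, $\Delta_n$ is governed by the local Kaplan--Meier estimator.

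The natural estimating function is
\[
M_n(\beta)=\Pn\big[Z\,I(\beta'Z<L)\{\hat\omega I(Y\le\beta'Z)-\tau\}\big].
\]
In Powell's setting it is the gradient of his criterion. It vanishes at any $\beta$ that puts all fitted quantiles beyond the horizon, and it says little when only a few lie inside. To leave such points we use a consequence of \eqref{model} that holds for identified and unidentified subjects alike:
\begin{equation}\label{sign}
\{F(t|W)-\tau\}(t-\beta_0'Z)\ge0\quad\text{for all }t.
\end{equation}

Let $\mathcal H$ be the class of sets $R=\{a'Z\le bL\}$ with $a\in\mathbb R^{p+1}$ and $b\in\mathbb R$. It contains the whole space. The \emph{excess} of $R$ and its estimate are
\[
\Ex(R)=P(T\le L,\,W\in R)-\tau P(W\in R),\qquad \hat\Ex(R)=\Pn\{(\hat\omega-\tau)I(W\in R)\}.
\]
The whole space has excess $\rho-\tau$. Given $R\in\mathcal H$, a tolerance $\varepsilon>0$ and the regularity constant $K$ of Section~\ref{s3}, put $\gamma=\varepsilon/(8K)$ and
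\[
N_n(\beta)=\Pn\left[Z\,\frac{I(W\in R,\ \beta'Z\ge L)}{\beta'Z-L+\gamma}\,\{\hat\omega I(Y\le L-\gamma)-\tau\}\right].
\]
The algorithm, with step size $\eta>0$, is as follows.
\begin{enumerate}
\item Choose any $\beta^{(0)}$ with $\|\beta^{(0)}\|\le2K$, and set $k=0$.
\item If $\Pn I(W\in R,\ Z'\beta^{(k)}<L)\ge\varepsilon/4$, put $g_n=M_n(\beta^{(k)})$. Otherwise put $g_n=N_n(\beta^{(k)})$.
\item Let $\beta^{(k+1)}$ be the projection of $\beta^{(k)}-\eta g_n$ on the ball $\{\|\beta\|\le2K\}$. Increase $k$ by one and return to Step 2.
\end{enumerate}
Each iteration costs $O(np)$ operations. We call $R$ \emph{admissible} if $\Ex(R)\ge\varepsilon$, or if $R$ is the whole space and $\rho\ge\tau$. Thus when $\rho\ge\tau$ no set has to be found.

\section{Asymptotic theory}\label{s3}

We assume \eqref{model} throughout. In the following conditions $K\ge2$ does not depend on $p$, and $a$ ranges over all unit vectors.
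\begin{enumerate}
\item[C1.] $T$ and $C$ are independent given $W$, and $G(L|W)\ge1/K$.
\item[C2.] $\|\beta_0\|\le K$ and $E\exp\{(a'Z)^2/K^2\}\le2$.
\item[C3.] $P(|a'Z|\le x)\le Kx^{1/2}$ for all $x>0$.
\item[C4.] $F(\cdot|W)$ has a density $f(\cdot|W)\le K$, and $f(t|W)\ge1/K$ when $|t-\beta_0'Z|\le1/K$.
\item[C5.] $P(\beta_0'Z\le L-1/K)\ge1/K$.
\item[C6.] $|f(t|W)-f(\beta_0'Z|W)|\le K|t-\beta_0'Z|$ for all $t$, and $P(|L-\beta_0'Z|\le x)\le Kx$ for all $x>0$.
\end{enumerate}
Conditions C4 and C5 are the usual density and identification conditions. Among the positive results, only Theorem~\ref{t2} uses C6. No smoothness of $F$ in the covariates is required.

Condition C3 holds for centered log-concave $X$ whose covariance has eigenvalues bounded above and below. To see this, write $a=(a_0,a_1')'$ and let $x\le1/4$. If $\|a_1\|\ge x^{1/2}$, use the fact that the density of $a_1'X$ is $O(1/\|a_1\|)$. Otherwise $|a_0|>3/4$, and Chebyshev's inequality applies.

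\begin{theorem}[Global convergence]\label{t1}
Assume \textup{C1--C5}. Fix $0<\varepsilon\le K^{-7}/48$ and $\alpha\in(0,1)$. There are $c,\eta_0>0$ depending only on $(K,\varepsilon)$, and $B$ depending also on $\alpha$, such that the following holds with probability at least $1-\alpha$ when $n\ge Bp$. For every admissible $R\in\mathcal H$, every $\eta\le\eta_0$, every starting value and every $k\ge0$,
\[
\|\beta^{(k)}-\beta_0\|\le3Ke^{-c\eta k}+B\big(\sqrt{p/n}+\Delta_n\big).
\]
On the same event, $\sup_{R\in\mathcal H}|\hat\Ex(R)-\Ex(R)|\le B(\sqrt{p/n}+\Delta_n)$.
\end{theorem}

Hence $O(\log n)$ iterations suffice. The rate $\sqrt{p/n}$ cannot be improved, since it is already minimax for normal linear regression without censoring.

Theorem~\ref{t1} turns an admissible set into a good estimate, and the converse also holds. Let $R_\beta=\{\beta'Z\le L-1/(2K)\}$. On the event $|(\beta-\beta_0)'Z|\le1/(2K)$, membership of $R_\beta$ is implied by $\beta_0'Z\le L-1/K$ and implies $\beta_0'Z\le L$. By C2, C4, C5 and Chebyshev's inequality,
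\begin{equation}\label{converse}
\Ex(R_\beta)\ge K^{-3}-8K^4\|\beta-\beta_0\|^2.
\end{equation}
In particular, $\mathcal H$ always contains a set of excess at least $K^{-3}$. If $n/p$ is large and $\Delta_n$ is small, a maximizer of $\hat\Ex$ over $\mathcal H$ is therefore admissible. Exhaustive search thus attains the error bound of Theorem~\ref{t1} \emph{at every event rate}, and the obstacles in Section~\ref{s4} are purely computational.

For inference, put $\Sigma=E\{ZZ'I(\beta_0'Z<L)\}$ and $\Gamma=E\{ZZ'f(\beta_0'Z|W)I(\beta_0'Z<L)\}$.

\begin{theorem}[Asymptotic normality]\label{t2}
Assume \textup{C1--C6}, and fix $\varepsilon$ and $\eta$ as in Theorem~\ref{t1}. Let $R$ be admissible with probability tending to one. Suppose that $\Delta_n=O_p(r_n)$, where $\sqrt{p/n}\le r_n\to0$. If $\hat\beta=\beta^{(k_n)}$ with $k_n/\log n\to\infty$, then
\[
\|\hat\beta-\beta_0+\Gamma^{-1}M_n(\beta_0)\|=O_p(r_n^{3/2}\log^2n).
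\]
In Powell's setting, if $p^3\log^8n=o(n)$, then for any unit vectors $a=a_n$,
\[
\frac{n^{1/2}a'(\hat\beta-\beta_0)}{\{\tau(1-\tau)\,a'\Gamma^{-1}\Sigma\Gamma^{-1}a\}^{1/2}}\stackrel{d}{\to}N(0,1).
\]
\end{theorem}

This is the limit distribution of Powell's global minimizer \cite{P86}.

\begin{remark}
Inequality \eqref{converse} shows how much of the global linear model is enough for computation. Suppose that \eqref{model} and C1--C5 hold at levels $\tau_1<\cdots<\tau_J=\tau$, spaced at most $K^{-3}/4$ apart, and that $\tau_1\le\rho$. Theorem~\ref{t1} gives an accurate fit $\beta$ at $\tau_1$. The set $R_\beta$ then has excess at least $K^{-3}/4$ at the next level, and so on. Linearity is used only between the event rate and $\tau$.
\end{remark}

\begin{remark}
Categorical covariates violate C3, but they can be accommodated. Take a fixed number of cells $R_1,\ldots,R_J$, each of excess at least $\varepsilon$. In Step 2, use $N_n$ for the first cell that fails the test, and use $M_n$ if none fails. The proof of Theorem~\ref{t1} applies provided that, for each unit $a$, some cell satisfies $P(|a'Z|\le x,\,W\in R_i)\le Kx^{1/2}$ for all $x>0$.
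\end{remark}

\section{Heavy censoring}\label{s4}

Our lower bounds use the simplest censoring, $C=L=0$, which is a special case of each setting in Section~\ref{s2}. Running time counts arithmetic operations, comparisons and draws from fixed univariate distributions.

Fix $\nu\in(0,1/2)$. In the \emph{$s$-sparse parity problem}, $S\subset\{1,\ldots,p\}$ is an unknown set of size $s$. Each example consists of a uniform $\xi\in\{\pm1\}^p$ and the label $\prod_{i\in S}\xi_i$, flipped independently with probability $\nu$. The task is to recover $S$. Known algorithms take time $p^{\Omega(s)}$; see \cite{Val}. We need only a weak form of the standard hypothesis about this problem: for every $c$ there is an $s$ for which time $O(p^c)$ does not suffice.

\begin{theorem}[Hardness]\label{t3}
Fix $0<\rho<\tau<1$. For every $s$ there is a $K$ with the following property for all $p\ge s$. Suppose that an algorithm uses $n$ observations and $t$ operations, and that $P(\|\hat\beta-\beta_0\|<1/2)\ge2/3$ for every distribution that satisfies \textup{C1--C6} and has $C=L=0$, event rate $\rho$, and $X$ uniform on $[-1,1]^p$. Then the $s$-sparse parity problem can be solved with probability $2/3$ from $O(n)$ examples in $O(np+t)$ operations.
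\end{theorem}

Under the hypothesis, Theorems~\ref{t1} and~\ref{t3} give a dichotomy for known weights. \emph{There is an exponent $c$ such that $\beta_0$ can be estimated to constant accuracy in time $O(p^c)$, for every fixed $K$, if and only if $\rho\ge\tau$.} The hard instances have only $s$ nonzero slopes, so sparsity does not remove the obstacle.

In those instances the identified fraction decreases with $s$. For normal covariates we can say what happens at each value of that fraction. Let $h_0,h_1,\ldots$ be the orthonormal Hermite polynomials for the standard normal law, whose distribution function is $\Phi$. Let $x_j$ be the largest zero of $h_j$, and put $\pi_j=1-\Phi(x_j)$ and $\pi_0=1$. Let $\mathcal G(\pi,K)$ be the class of distributions that satisfy C1--C5 and have $X\sim N(0,I_p)$, $L=0$ and identified fraction at least $\pi$.

\begin{theorem}[Sample size for normal covariates]\label{t4}
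Let $\pi_j\le\pi<\pi_{j-1}$ and $m=2j-1$.
\begin{enumerate}
\item[\textup{(i)}] Let $G$ be known. For every $K$ and $\alpha$ there are a constant $B$ and an algorithm, running in time polynomial in $n$ and $p$, such that
\[
P\big(\|\hat\beta-\beta_0\|\le B\sqrt{p/n}\big)\ge1-\alpha\quad\text{throughout }\mathcal G(\pi,K),
\]
provided that $n\ge Bp$ if $j=1$, and $n\ge Bp^{m/2}(\log p)^{m+2}$ if $j\ge2$.

\item[\textup{(ii)}] Let $j\ge2$. For some $K$ not depending on $p$, the class $\mathcal G(\pi,K)$ contains laws $P_v$, indexed by unit vectors $v$, that have slope vector $-v$ and $C=0$, satisfy \textup{C6}, and share the same law of $Y$. Let $P_0$ make $X$ and $Y$ independent with these marginals. Under $P_0$ no subject is identified.

Let $\bar E$ denote expectation when $v$ is drawn uniformly from $\{\pm p^{-1/2}\}^p$ and the sample is then drawn from $P_v$. Let $\varphi$ be a polynomial of total degree at most $D$ in $X_1,\ldots,X_n$, whose coefficients are arbitrary square-integrable functions of $Y_1,\ldots,Y_n$. If $\vartheta=2n^{1/m}(D/p)^{1/2}<1$, then
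\[
(\bar E\varphi-E_0\varphi)^2\le\frac{\vartheta^m}{1-\vartheta}\,\operatorname{var}_0(\varphi).
\]
\end{enumerate}
\end{theorem}

Thus if $n\le p^{m/2-\epsilon}$ for some $\epsilon>0$, no polynomial of degree $o(p^{2\epsilon/m})$ can even detect whether anyone is identified. An accurate estimator would detect this: by \eqref{converse}, one could check the excess of $R_{\hat\beta}$ on fresh data. Part (ii) is unconditional, but it concerns a restricted class of statistics. Such bounds are the customary evidence for a computational gap \cite{KWB}. Table~\ref{tab} lists the first exponents.

\begin{table}[ht]
\centering
\caption{Sample sizes in Theorem~\ref{t4}, up to logarithms. Exhaustive search needs only order $p$.}\label{tab}
\medskip
\begin{tabular}{lccccc}
\hline
$j$&1&2&3&4&5\\
$x_j$&0&1&1.732&2.334&2.857\\
Smallest identified fraction $\pi_j$&0.5&0.1587&0.0416&0.0098&0.0021\\
Sample size&$p$&$p^{3/2}$&$p^{5/2}$&$p^{7/2}$&$p^{9/2}$\\
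\hline
\end{tabular}
\end{table}

\section{Conclusion}\label{s5}

Fitting a censored regression quantile is equivalent to finding a subpopulation whose event rate exceeds $\tau$. When the overall event rate is at least $\tau$, no search is needed and a single-level fit is cheap. For median regression with fixed censoring, this means that at most half of the observations are censored. Below that rate, the search is hard in the worst case. Linearity at the levels between $\rho$ and $\tau$ removes the difficulty, which explains the computational advantage of the methods that assume it.

Our constants are not optimized, and we have not studied finite-sample behavior. The error $\Delta_n$ is an input to the theory, so a nonparametric model for the censoring still brings its own curse of dimensionality. Theorem~\ref{t3} is conditional on a complexity hypothesis, and it remains open to derive the exact exponents of Theorem~\ref{t4} from a reduction.

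\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Below, $B$ and $c$ are positive constants that may change from line to line and do not depend on $n$ or $p$. We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_F$ for the Frobenius norm. By C2, $E(a'Z)^2\le K^2\|a\|^2$.

\begin{lemma}\label{emp}
Assume \textup{C2} and $n\ge p$. Let $\zeta$ be a function of one observation with $|\zeta|\le K$, and let $\mathcal A$ be a class of sets with VC dimension $O(p)$. Put
\[
D_n=\sup_{A\in\mathcal A}\|(\Pn-P)Z\zeta I_A\|,\qquad\lambda_n=\sup_{A\in\mathcal A}\|\Pn ZZ'I_A\|.
\]
\textup{(i)} $E\|\Pn ZZ'\|\le B$ and $ED_n\le B(p/n)^{1/2}$.

\noindent\textup{(ii)} If $\sup_{A\in\mathcal A}P(A)\le q$ and $q\ge(p/n)^{1/2}$, then $E\lambda_n^{1/2}\le B(q\log n)^{1/2}$ and $ED_n\le B(qp/n)^{1/2}\log n$.
\end{lemma}

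\begin{proof}
Take a $1/2$-net of the unit sphere with at most $5^{p+1}$ points. By C2 and Markov's inequality, for each $S\subset\{1,\ldots,n\}$,
\begin{equation}\label{net}
P\Big(\Big\|\sum_{i\in S}Z_iZ_i'\Big\|>4K^2x\Big)\le5^{p+1}2^{|S|}e^{-x}.
\end{equation}
Hence $\bar\lambda=\|\Pn ZZ'\|$ has $E\bar\lambda\le B$.

Symmetrize with random signs $\epsilon_i$ and condition on the data. For $a$ in the net, let $U_a=\sup_A|n^{-1}\sum_i\epsilon_ia'Z_i\zeta_iI_{A,i}|$. Apply the VC covering bound to the probability measure with weights proportional to $(a'Z_i\zeta_i)^2$, and then Dudley's inequality \cite[Theorem 2.6.4 and Corollary 2.2.8]{VW}. The conditional mean of $U_a$ is at most $B(p\bar\lambda/n)^{1/2}$. By bounded differences, $U_a$ is sub-Gaussian about its mean with variance factor $K^2\bar\lambda/n$. Taking the maximum over the net proves (i).

For (ii), let $\Lambda=\max_S\|\sum_{i\in S}Z_iZ_i'\|/(p+|S|\log n)$. A union bound in \eqref{net} gives $E\Lambda\le B$. Since the first coordinate of $Z$ is one, (i) gives $E\sup_A\Pn I_A\le Bq$. Now
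\[
\lambda_n\le\Lambda\big(p/n+\log n\,\sup\nolimits_A\Pn I_A\big),
\]
and Cauchy--Schwarz yields the bound on $E\lambda_n^{1/2}$. By Sauer's lemma, $\max_aU_a$ is a maximum of at most $n^{Bp}$ sub-Gaussian variables with variance factor $K^2\lambda_n/n$. Its conditional mean is at most $B(\lambda_np\log n/n)^{1/2}$, which completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

Write $A_\beta=\{\beta'Z<L\}$, $d=\beta-\beta_0$ and $\phi_\gamma=F(L-\gamma|W)-\tau$. By \eqref{ipw}, the population versions of $M_n$ and $N_n$ are
\[
M(\beta)=E[ZI_{A_\beta}\{F(\beta'Z|W)-\tau\}],\qquad N(\beta)=E\left[\frac{Z\phi_\gamma I_RI_{A_\beta^c}}{\beta'Z-L+\gamma}\right].
\]
Apply Lemma~\ref{emp}(i) to intersections of at most four halfspaces in $(X,Y,L)$, with $\zeta=\omega$ and $\zeta=1$. This covers $N_n$ because
\[
\frac{I(y\ge0)}{y+\gamma}=\int_0^\infty I(0\le y\le x)\,(x+\gamma)^{-2}\,dx.
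\]
Replacing $\hat\omega$ by $\omega$ changes any $\Pn Z\hat\omega I_A$ by at most $\Delta_n\|\Pn ZZ'\|^{1/2}$. So with probability at least $1-\alpha$, uniformly in $\beta$ and $R$, each of $\|M_n-M\|$, $\|N_n-N\|$ and $|\hat\Ex-\Ex|$ is at most $r=B(\sqrt{p/n}+\Delta_n)$. When $n/p$ is large enough we also have $|(\Pn-P)I_{A_\beta\cap R}|\le\varepsilon/8$. We work on this event.

Let $\|\beta\|\le2K$, so that $\|d\|\le3K$. Let $g$ be $M(\beta)$ or $N(\beta)$, according to the choice made in Step 2. We claim that
\begin{equation}\label{key}
g'd\ge c_1\|d\|^2,\qquad\|g\|\le B_1\|d\|,
\end{equation}
where $c_1\le B_1$ depend only on $(K,\varepsilon)$.

\emph{Case 1: $g=M(\beta)$.} Here $P(A_\beta\cap R)\ge\varepsilon/8$. We may assume $d\ne0$. Put $x=\{\varepsilon/(16K)\}^2$. By C3, the event $A_\beta\cap\{|d'Z|>x\|d\|\}$ has probability at least $\varepsilon/16$. Since $x\|d\|\le1/K$, \eqref{sign} and C4 give
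\[
g'd\ge K^{-1}E\{I_{A_\beta}|d'Z|\min(|d'Z|,1/K)\}\ge\frac{\varepsilon x^2}{16K}\|d\|^2.
\]
Also $|a'g|\le KE|a'Z||d'Z|\le K^3\|d\|$ for every unit $a$.

\emph{Case 2: $g=N(\beta)$.} Here $P(A_\beta\cap R)\le3\varepsilon/8$. Writing $d'Z=(\beta'Z-L+\gamma)+(L-\gamma-\beta_0'Z)$, we get
\begin{equation}\label{split}
g'd=E(\phi_\gamma I_RI_{A_\beta^c})+E\left[I_RI_{A_\beta^c}\frac{\phi_\gamma\,(L-\gamma-\beta_0'Z)}{\beta'Z-L+\gamma}\right].
\end{equation}
The first term is at least $\Ex(R)-K\gamma-3\varepsilon/8=\Ex(R)-\varepsilon/2$. The integrand of the second is nonnegative by \eqref{sign}. So $g'd\ge\varepsilon/2$ if $\Ex(R)\ge\varepsilon$.

Suppose instead that $R$ is the whole space and $\rho\ge\tau$. Consider the event
\[
A_\beta^c\cap\{\beta_0'Z\le L-1/K\}\cap\{|d'Z|\le6K^3\}.
\]
By C5 and Chebyshev's inequality, its probability is at least $1/(2K)$. On it, $L-\gamma-\beta_0'Z\ge1/(2K)$ and $\phi_\gamma\ge1/(2K^2)$, while the denominator in \eqref{split} is at most $d'Z\le6K^3$. The second term is therefore at least $K^{-7}/48\ge\varepsilon$. Again $g'd\ge\varepsilon/2$.

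In both situations $\|g\|\le K/\gamma$, so Case 2 forces
\begin{equation}\label{far}
\|d\|\ge\varepsilon\gamma/(2K).
\end{equation}
Together with $g'd\ge\varepsilon/2$ and $\|d\|\le3K$, this proves \eqref{key}.

Take $\eta_0=c_1/(4B_1^2)$. Projection does not increase the distance to $\beta_0$, and $\|g_n-g\|\le r$. With $d_k=\beta^{(k)}-\beta_0$,
\begin{align*}
\|d_{k+1}\|^2&\le\|d_k\|^2-2\eta(c_1\|d_k\|^2-r\|d_k\|)+2\eta^2(B_1^2\|d_k\|^2+r^2)\\
&\le(1-c_1\eta)\|d_k\|^2+3\eta r^2/c_1,
\end{align*}
where we used $r\|d_k\|\le c_1\|d_k\|^2/4+r^2/c_1$. Iterating gives $\|d_k\|\le3Ke^{-c_1\eta k/2}+2r/c_1$. \qed

\subsection{Proof of Theorem \ref{t2}}

By C2--C5, the eigenvalues of $\Sigma$ and $\Gamma$ lie in $[c,K^3]$. We first show that, for each fixed $B_0$,
\begin{equation}\label{lin}
\sup_{\|d\|\le B_0r_n}\|M_n(\beta)-M_n(\beta_0)-\Gamma d\|=O_p(r_n^{3/2}\log^2n).
\end{equation}
Let $A_\beta^*=A_\beta\cap\{\delta=1,\,Y\le\beta'Z\}$, so that $M_n(\beta)=\Pn Z(\hat\omega I_{A_\beta^*}-\tau I_{A_\beta})$. For any $x>0$,
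\[
P(A_\beta\triangle A_{\beta_0})\le P(|L-\beta_0'Z|\le x)+P(|d'Z|>x).
\]
Take $x=KB_0r_n(\log n)^{1/2}$. By C2 and C6, the right side is at most $q=Br_n(\log n)^{1/2}$. By C4, $P(A_\beta^*\triangle A_{\beta_0}^*)$ is larger by at most $KE|d'Z|$, so it obeys a bound of the same form.

Apply Lemma~\ref{emp}(ii) to the set differences that make up these symmetric differences. The centered empirical part of $M_n(\beta)-M_n(\beta_0)$ is $O_p\{(qp/n)^{1/2}\log n\}$. The contribution of $\hat\omega-\omega$ is at most $2\Delta_n\lambda_n^{1/2}=O_p\{r_n(q\log n)^{1/2}\}$. Finally $M(\beta_0)=0$, and C4, C6 and H\"older's inequality give, for unit $a$,
\[
|a'\{M(\beta)-\Gamma d\}|\le KE\{|a'Z|(d'Z)^2\}+KE(|a'Z||d'Z|I_{A_\beta\triangle A_{\beta_0}})\le B(r_n^2+r_nq^{1/2}).
\]
This proves \eqref{lin}.

By Theorem~\ref{t1}, $\sup_{k\ge k_n/2}\|d_k\|=O_p(r_n)$. By \eqref{far}, with probability tending to one Step 2 uses $M_n$ at all these iterations. The point $\beta^*=\beta_0-\Gamma^{-1}M_n(\beta_0)$ is within $O_p(r_n)$ of $\beta_0$, so it lies in the ball of Step 3 with probability tending to one. Since $\eta\le K^{-3}$, \eqref{lin} gives
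\[
\|\beta^{(k+1)}-\beta^*\|\le(1-c\eta)\|\beta^{(k)}-\beta^*\|+O_p(r_n^{3/2}\log^2n),
\]
uniformly over $k\ge k_n/2$. Iterating proves the expansion.

In Powell's setting take $r_n=\sqrt{p/n}$, so that the remainder is $o_p(n^{-1/2})$. Then $M_n(\beta_0)$ is an average of independent centered vectors with covariance $\tau(1-\tau)\Sigma$. Lyapunov's condition for $a'\Gamma^{-1}M_n(\beta_0)$ follows from C2. \qed

\subsection{Proof of Theorem \ref{t3}}

When $C=L=0$, the data reveal $F(t|X)$ only for $t\le0$. The next lemma supplies the unobserved part in both of our constructions.

\begin{lemma}\label{complete}
Let $F(\cdot|X)$ be given on $(-\infty,0]$ with density at most $B$. Put $q=\beta_0'Z$ and fix $\kappa>0$. Suppose that for each $X$ one of the following holds.
\begin{enumerate}
\item[\textup{(a)}] $q\le\kappa$, and $F(\cdot|X)$ extends to $(-\infty,2\kappa]$ with values below one, density at most $B$ and $F(q|X)=\tau$. On $[q-\kappa,q+\kappa]$ the density is at least $c$ and is $B$-Lipschitz.
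\item[\textup{(b)}] $q>\kappa$ and $F(0|X)\le\tau-c$.
\end{enumerate}
Then $F$ can be completed to satisfy \eqref{model}, \textup{C4} and the first part of \textup{C6}, with $K$ depending only on $(B,c,\kappa,\tau)$.
\end{lemma}

\begin{proof}
In case (a), spread the remaining mass uniformly on $[2\kappa,2\kappa+1]$. In case (b), use the constant density $\{\tau-F(0|X)\}/\kappa$ from $q-\kappa$ onward, until the total mass is one. This density lies in $[c/\kappa,1/\kappa]$ and continues at least to $q+\kappa(1-\tau)$. In both cases the density is bounded, and near $q$ it is Lipschitz and bounded below.
\end{proof}

We turn $r$ parity examples into one censored observation, where $r$ is a constant.

\emph{Step 1: the event indicator.} Put $\mu_1=(1+\tau)/2$. Let $\epsilon\in\{\pm1\}^r$ have independent entries, each equal to $-1$ with probability $\nu$. For large $r$ there is a function $\varphi:\{\pm1\}^r\to[0,1]$ with mean $\rho$ under the uniform law and with $E\varphi(\epsilon)=\mu_1$. Indeed, the attainable pairs of means form a convex set that contains $(0,0)$ and $(1,1)$. By the law of large numbers, it also contains points tending to $(0,1)$ as $r\to\infty$.

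Given $r$ examples, let $\zeta_i\in\{\pm1\}^r$ collect their $i$th coordinates. Their labels form the vector $y=\epsilon\prod_{i\in S}\zeta_i$, where products are entrywise. Draw $\delta$ as a Bernoulli variable with mean $\varphi(y)$.

\emph{Step 2: the covariates.} Put
\[
\theta=\frac{\tau-\rho}{2(\mu_1-\rho)}<\frac12,\qquad\ell=\min(\theta,2^{-r}),\qquad\lambda=\ell^{-1}\log(1/\theta).
\]
Let $g(x)=e^{-\lambda x}$ on $[0,\ell]$. On $(\ell,2]$, let $g$ be the negative constant for which $\int_0^2g=0$. That constant is at least $-\ell$. Independently for $i=1,\ldots,p$, draw $V_i\in[0,2]$ from the density
\[
\tfrac12\big[1+\{2^rI(\zeta_i=\mathbf1)-1\}g(x)\big],
\]
which is nonnegative because $-2^{-r}\le g\le1$. Set $X_i=V_i-1$. Averaging over $\zeta_i$ shows that $X$ is uniform on $[-1,1]^p$.

Let $\mathsf U$ be the uniform law on $\{\pm1\}^r$, and let $\mathsf D$ be the point mass at $\mathbf1$. By Bayes' formula, given $X$ the $\zeta_i$ are independent with laws $g(V_i)\mathsf D+\{1-g(V_i)\}\mathsf U$. Under convolution, $\mathsf D$ is the identity and $\mathsf U$ absorbs every law. So $\prod_{i\in S}\zeta_i$ has conditional law $\Pi\mathsf D+(1-\Pi)\mathsf U$, where $\Pi=\prod_{i\in S}g(V_i)$. Therefore
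\[
\mu(X):=P(\delta=1|X)=\rho+(\mu_1-\rho)\Pi.
\]
Since $E\Pi=0$, the event rate is $\rho$.

\emph{Step 3: the event time.} Let
\[
H(t)=\frac{\tau}{\rho+(\tau-\rho)e^{-\lambda t}}.
\]
This function is smooth and increasing, with bounded derivative, $H(-\infty)=0$ and $H(0)=1$. If $\delta=1$, draw $Y$ from the distribution function $H$ on $(-\infty,0]$. Otherwise set $Y=0$. Then $F(t|X)=\mu(X)H(t)$ for $t\le0$. None of these steps uses $S$, and together they cost $O(p)$ operations.

\emph{Step 4: the model holds.} Let $u=\sum_{i\in S}V_i$, and define $u_0\in(0,\ell)$ by $e^{-\lambda u_0}=2\theta$. Put
\[
\beta_0'Z=u-u_0=s-u_0+\sum_{i\in S}X_i.
\]
If $u\le\ell$, then $\Pi=e^{-\lambda u}$, and so $\mu(X)=\tau/H(u-u_0)$. If $u>\ell$, then $|\Pi|\le\theta$, because either $\Pi=e^{-\lambda u}$ or some factor has absolute value at most $\ell$. In that case $\mu(X)\le(\rho+\tau)/2$.

Choose $\kappa>0$ with $u_0+\kappa\le\ell$ and $\mu_1H(2\kappa)<1$. When $u-u_0\le\kappa$, the formula $\mu(X)H(t)$ for $t\le2\kappa$ satisfies case (a) of Lemma~\ref{complete}. When $u-u_0>\kappa$, we have $\mu(X)\le\max\{\tau/H(\kappa),(\rho+\tau)/2\}<\tau$, which is case (b). The variable $u$ has density at most $1/2$, and $P(u\le u_0/2)>0$. Hence C1--C6 hold with a constant $K$ that does not depend on $p$ or $S$.

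The slopes of $\beta_0$ form the indicator vector of $S$. Rounding an estimate with error below $1/2$ therefore recovers $S$. \qed

\subsection{Proof of Theorem \ref{t4}(i)}

Let $\mathsf H_l(x)$ be the symmetric tensor with $\langle\mathsf H_l(x),v^{\otimes l}\rangle=h_l(v'x)$ for all unit $v$. We regard it as a $p\times p^{l-1}$ matrix. By orthogonality of Hermite polynomials, every tensor $\mathsf V$ of order $l$ satisfies
\begin{equation}\label{iso}
E\langle\mathsf H_l(X),\mathsf V\rangle^2\le\|\mathsf V\|_F^2.
\end{equation}
Put $\xi=\omega-\tau$, so that $|\xi|\le K$ and $E(\xi|X)=\phi:=F(0|X)-\tau$. Let $\mathsf T_l=E\{\phi\mathsf H_l(X)\}$. Let $\hat{\mathsf T}_{l1}$ and $\hat{\mathsf T}_{l2}$ be the averages of $\xi\mathsf H_l(X)$ over the two halves of the sample.

\begin{lemma}\label{mat}
If $l$ is fixed and $n\ge2p$, then
\[
E\|\hat{\mathsf T}_{l1}\hat{\mathsf T}_{l2}'-\mathsf T_l\mathsf T_l'\|\le B(\log n)^{l+2}\{p^{l/2}/n+(p/n)^{1/2}\}.
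\]
For $l=1$, the bound $B(p/n)^{1/2}$ holds.
\end{lemma}

\begin{proof}
Drop the index $l$, and put $\mathsf N_i=\hat{\mathsf T}_i-\mathsf T$. The error equals $\mathsf N_1\mathsf T'+\mathsf T\mathsf N_2'+\mathsf N_1\mathsf N_2'$. We have $\|\mathsf T\|_F\le1$ and $E\|\mathsf N_i\|_F^2\le Bp^l/n$, which settles the last assertion.

We use the following inequality of Tropp \cite[Theorem I]{Tropp}. For independent centered $d_1\times d_2$ matrices $S_i$ and an absolute constant $B$,
\[
E\Big\|\sum S_i\Big\|^2\le B\log^2(d_1+d_2)\Big\{\Big\|\sum ES_iS_i'\Big\|+\Big\|\sum ES_i'S_i\Big\|+E\max_i\|S_i\|^2\Big\}.
\]
Fix a matrix $\mathsf V$ with $p^{l-1}$ columns and at most $p^l$ rows. For unit vectors $a$ and $b$, applying \eqref{iso} to each coordinate gives
\[
E\|a'\xi\mathsf H\mathsf V'\|^2\le K^2\|\mathsf V\|_F^2,\qquad E\|\xi\mathsf H\mathsf V'b\|^2\le K^2p\|\mathsf V\|^2,\qquad E\|\mathsf H\mathsf V'\|_F^2\le p\|\mathsf V\|_F^2.
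\]
The entries of $\mathsf H\mathsf V'$ are polynomials of degree $l$ in $X$. By Gaussian hypercontractivity \cite[Theorem 5.10]{Jan}, the $L_{2q}$ norm of each is at most $(2q-1)^{l/2}$ times its $L_2$ norm. Taking $q=\log n$ gives
\[
E\max_i\|\mathsf H(X_i)\mathsf V'\|_F^2\le B(\log n)^lp\|\mathsf V\|_F^2.
\]
Since $p\le n$, Tropp's inequality now yields
\begin{equation}\label{one}
E\|\mathsf N_i\mathsf V'\|^2\le B(\log n)^{l+2}(\|\mathsf V\|_F^2+p\|\mathsf V\|^2)/n.
\end{equation}
The choice $\mathsf V=\mathsf T$ bounds the first two terms of the error. Taking $\mathsf V$ to be the identity gives $E\|\mathsf N_2\|^2\le B(\log n)^{l+2}(p^{l-1}+p)/n$. Finally, apply \eqref{one} conditionally with $\mathsf V=\mathsf N_2$ to get
\[
E\|\mathsf N_1\mathsf N_2'\|^2\le B(\log n)^{2l+4}(p^l+p^2)/n^2.\qedhere
\]
\end{proof}

The algorithm is as follows. Let $\hat{\mathsf Q}$ be the symmetric part of $\sum_{l=1}^m\hat{\mathsf T}_{l1}\hat{\mathsf T}_{l2}'$. The candidate sets are the whole space and the halfspaces $\{\pm a'X\ge t_0\}$, where $a$ runs over an orthonormal eigenbasis of $\hat{\mathsf Q}$ and $t_0$ is a constant chosen below. Select the candidate with the largest $\hat\Ex$, and run $B\log n$ iterations of Section~\ref{s2} with it. This takes polynomial time. By Theorem~\ref{t1}, it suffices to show that with probability at least $1-\alpha/2$ some candidate has excess at least a constant $c>0$.

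Write $U=-\beta_0'Z=bu-b_0$, where $u=v'X$, $\|v\|=1$ and $b\ge0$. Since $P(U>0)\ge\pi_j$, we have $b_0\le bx_j$. Put $z_K=\Phi^{-1}(1-1/K)$. As $U$ is nondecreasing in $u$, C5 and C4 give
\begin{equation}\label{tail}
U\ge1/K\quad\text{and}\quad\phi\ge K^{-2}\qquad\text{on }\{u>z_K\}.
\end{equation}
Let $\sigma(u)=\{h_j(u)/(u-x_j)\}^2$ and $q(u)=U\sigma(u)$. This is a polynomial of degree at most $m$, so $q=\sum_{l=0}^mq_lh_l$ with $|q_l|\le B$. Because $h_j$ is orthogonal to polynomials of lower degree, $E\{(u-x_j)\sigma(u)\}=0$. Hence
\[
q_0=(bx_j-b_0)E\sigma(u)\ge0.
\]
By \eqref{sign}, $\phi q\ge0$ everywhere. With \eqref{tail}, this gives
\[
q_0E\phi+\sum_{l=1}^mq_lE\{\phi h_l(u)\}=E(\phi q)\ge K^{-3}E\{\sigma(u)I(u>z_K)\}>0.
\]
So for some $c_2\in(0,1)$ depending only on $(K,j)$, either $E\phi\ge c_2$ or $\sum_{l=1}^m[E\{\phi h_l(u)\}]^2\ge c_2$. In the first case the whole space has excess at least $c_2$.

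In the second case, $\mathsf Q=\sum_{l=1}^m\mathsf T_l\mathsf T_l'$ satisfies $v'\mathsf Qv\ge c_2$. Also $\operatorname{tr}\mathsf Q\le E\phi^2\le1$, by Bessel's inequality. By Lemma~\ref{mat} and the assumed sample size, $\|\hat{\mathsf Q}-\mathsf Q\|\le c_2/8$ with probability at least $1-\alpha/2$. On that event $\|\hat{\mathsf Q}\|\le2$, and at most $8/c_2$ eigenvalues of $\hat{\mathsf Q}$ exceed $c_2/4$. Let $\bar v$ be the projection of $v$ on the corresponding eigenvectors. Then
\[
7c_2/8\le v'\hat{\mathsf Q}v\le c_2/4+2\|\bar v\|^2.
\]
So one of these eigenvectors, with a suitable sign, has $a'v\ge c_2/6$.

Choose $t_0$ so that $P(u\le z_K\,|\,a'X\ge t_0)\le K^{-2}/4$ for every unit $a$ with $a'v\ge c_2/6$. By \eqref{tail} and $\phi\ge-1$, the set $\{a'X\ge t_0\}$ has excess at least $\{1-\Phi(t_0)\}K^{-2}/2$. \qed

\subsection{Proof of Theorem \ref{t4}(ii)}

Let $z=\Phi^{-1}(1-\pi)>x_{j-1}$, and fix $\kappa>0$ with $z-\kappa>x_{j-1}$. Put $u=v'X$ and $\beta_0'Z=z-u$, so that the identified fraction is $\pi$. We construct $F(t|X)=F(t|u)$ such that
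\begin{equation}\label{match}
E\{F(t|u)h_l(u)\}=0\qquad(t\le0,\ 1\le l<m).
\end{equation}

\emph{Step 1: normal moments on a half-line.} Consider the convex cone of vectors $(E\{\chi(u)h_l(u)\})_{0\le l<m}$, where $\chi\ge0$ is bounded and has compact support in $(-\infty,z-\kappa)$. We claim that $(1,0,\ldots,0)$ is an interior point.

Otherwise a supporting or separating hyperplane gives a nonzero polynomial $q$ of degree at most $2j-2$, with $q\ge0$ on $(-\infty,z-\kappa]$ and $Eq(u)\le0$. Such a polynomial can be written as
\[
q=\sigma_0+(z-\kappa-u)\sigma_1,
\]
where $\sigma_0$ and $\sigma_1$ are sums of squares and $\deg\sigma_1\le2j-4$ \cite[Section 1.21]{Sz}. Gauss quadrature at the zeros of $h_{j-1}$ has positive weights and is exact up to degree $2j-3$ \cite[Section 3.4]{Sz}. Hence
\[
Eq\ge E\sigma_0+(z-\kappa-x_{j-1})E\sigma_1>0,
\]
a contradiction.

Fix a compact interval $J\subset(-\infty,z-\kappa)$ of positive length. By the claim, we can subtract a small multiple of the moment vector of $I_J$ from $(1,0,\ldots,0)$ and remain in the cone. So there is a $\chi$ as above with $\chi\ge c$ on $J$, $E\chi=1$ and $E(\chi h_l)=0$ for $1\le l<m$. The $h_l$ are linearly independent on $J$. Hence there are bounded functions $\psi_l$, supported on $J$, with $E(\psi_lh_{l'})=I(l=l')$ for $1\le l,l'<m$. Sums over $l$ in Steps 2 and 3 run over this range.

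\emph{Step 2: the distribution near the quantile.} Let $\Psi(x)=\max\{-1,\min(x/\kappa,1)\}$ and $a_l(t)=E\{\Psi(t+u-z)h_l(u)\}$. Since $Eh_l=0$ and $I(t+u-z>-\kappa)\le e^{t+u-z+\kappa}$, we have $|a_l(t)|+|\dot a_l(t)|\le Be^t$. Choose $A$ so large that
\begin{equation}\label{dom}
\sum_l\{|a_l(t)|+|\dot a_l(t)|\}|\psi_l(u)|\le Ae^t\chi(u)\quad\text{for all }t\le0\text{ and all }u.
\end{equation}
For $t\le0$ and a small $\theta>0$, define
\[
F_1(t|u)=\tau+\theta\Big\{\Psi(t+u-z)-\sum_la_l(t)\psi_l(u)-A(2-e^t)\chi(u)\Big\}.
\]
By \eqref{dom}, $F_1$ is nondecreasing in $t$, and $F_1(0|u)\le\tau+\theta\Psi(u-z)$. It has a bounded density and satisfies \eqref{match}. Increasing $A$ if necessary, we have $EF_1(0|u)<\tau$. Now take $\theta$ so small that $\tau+\theta<1$ and
\[
w(u):=F_1(-\infty|u)=\tau-\theta-2A\theta\chi(u)\ge\tau/2.
\]
Note that $E(wh_l)=0$ for $1\le l<m$.

\emph{Step 3: the left tail.} The mass $w(u)$ at $-\infty$ must be moved to finite times. For a large constant $t_1>0$, let
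\[
\ell(u)=\min(-t_1,\,z-u-\kappa),\qquad f_2(t|u)=w(u)e^{t-\ell(u)}I\{t\le\ell(u)\},
\]
and put $b_l(t)=E\{f_2(t|u)h_l(u)\}$. Then $\int b_l=E(wh_l)=0$, and $b_l$ vanishes for $t>-t_1$.

For $t\le-t_1$, the difference $f_2(t|u)-w(u)e^{t+t_1}$ is zero if $u\le t_1+z-\kappa$. Otherwise its absolute value is at most $e^{t+u-z+\kappa}$. Thus $|b_l(t)|\le Be^t$, with $B$ not depending on $t_1$. On the other hand, $f_2(t|u)\ge(\tau/2)e^{t+t_1}$ for $u\in J$ and $t\le-t_1$. So for large $t_1$ the function
\[
f_3(t|u)=f_2(t|u)-\sum_lb_l(t)\psi_l(u)
\]
is nonnegative. It is bounded, is supported on $t\le\ell(u)$, has integral $w(u)$, and satisfies $E\{f_3(t|u)h_l(u)\}=0$ for $1\le l<m$. Set
\[
F(t|u)=F_1(t|u)-w(u)+\int_{-\infty}^tf_3(x|u)\,dx,\qquad t\le0.
\]
Then $F(-\infty|u)=0$, \eqref{match} holds, and $F=F_1$ for $t\ge\ell(u)$.

If $u\ge z-\kappa$, then $\chi$ and the $\psi_l$ vanish, so $F(t|u)=\tau+\theta\Psi\{t-(z-u)\}$ for $t\ge z-u-\kappa$. Extending this formula to $t\le2\kappa$ gives case (a) of Lemma~\ref{complete}. If $u<z-\kappa$, then $F(0|u)\le\tau-\theta$, which is case (b). The remaining conditions hold because $X$ is normal. This defines $P_v$. Under $P_0$ we have $P(T\le0|X)=EF_1(0|u)<\tau$, so no subject is identified.

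\emph{Step 4: polynomial statistics.} Put $\zeta_l(Y)=E\{h_l(u)|Y\}$ under $P_v$. This function does not depend on $v$. We have $E\zeta_l^2\le1$, and $\zeta_l=0$ for $1\le l<m$ by \eqref{match}. For a multi-index $\mathbf a$ with $|\mathbf a|=l$, the product Hermite polynomial $h_{\mathbf a}$ satisfies
\[
E\{h_{\mathbf a}(X)|Y\}=\zeta_l(Y)c_{\mathbf a}(v),\qquad c_{\mathbf a}(v)=(l!/\mathbf a!)^{1/2}v^{\mathbf a},\qquad\sum_{|\mathbf a|=l}c_{\mathbf a}(v)c_{\mathbf a}(\tilde v)=(v'\tilde v)^l.
\]
Expand $\varphi$ in products $\prod_ih_{\mathbf a_i}(X_i)$, with coefficients depending on $Y_1,\ldots,Y_n$. The constant term has the same mean under both laws. The second moments of the other coefficients sum to at most $\operatorname{var}_0(\varphi)$. By Cauchy--Schwarz,
\[
(\bar E\varphi-E_0\varphi)^2\le\operatorname{var}_0(\varphi)\sum_{d=1}^D\ \sum_{l_1+\cdots+l_n=d}E(v'\tilde v)^d\prod_{i=1}^nE\zeta_{l_i}^2,
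\]
where $\tilde v$ is an independent copy of $v$. A term can be nonzero only if every positive $l_i$ is at least $m$. The number of such terms of degree $d$ is at most
\[
\sum_{1\le i\le d/m}\binom ni\binom{d-1}{i-1}\le2^dn^{d/m}.
\]
Khintchine's inequality gives $E|v'\tilde v|^d\le(d/p)^{d/2}$. The double sum is therefore at most $\sum_{d=m}^D\vartheta^d\le\vartheta^m/(1-\vartheta)$. \qed

\end{document}
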